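# Minimal sets of statistically interacting particles in Ising chains of any spin and range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every classical chain with $q$ states per site and interactions of range $R$ is shown to be equivalent to an ideal gas of $q^R(q-1)$ species of particles with Haldane exclusion statistics. This covers Ising chains and ladders of any spin. The particles are excited from a ground state and have non-negative energies. Their multiplicity expression is proved for rings of every size, and Wu's equations are solved in terms of the leading eigenvector of the transfer matrix. For almost all couplings the number of species is the smallest possible: no gas with fewer species has the same free energy on any interval of temperatures, whatever its energies and statistical interactions. For almost all reflection-symmetric spin-1 chains with nearest-neighbor coupling the minimum is six. A second set of particles, which are nested, establishes for all chains the form of multiplicity expression previously found in individual cases.

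## 1. Introduction

The spectrum of some Ising chains can be read as that of an ideal gas with exclusion statistics. Lu, Vanasse, Piecuch, Karbach and Müller [1] showed this with two species of solitons for spin $s=1/2$ and six species of soliton pairs for $s=1$. They left open the extension to higher spins, ladders and longer-ranged couplings. Does every chain have such a description, and how many species does it need? We answer the first question for all chains with finite-range interactions and the second for almost all of them.

We consider a ring of $N$ sites with Hamiltonian

$$\mathcal H=\sum_{n=1}^N u(S_n,S_{n+1},\dots,S_{n+R}),\tag{1.1}$$

where each $S_n$ takes $q\ge2$ values, $R\geq1$, and $u$ is any real function. A spin-$s$ chain has $q=2s+1$. Ladders and periodically modulated chains are included by treating a rung or a unit cell as one site. The model $\mathcal H_s$ of [1] has $R=1$ and $u(a,b)=Jab+h(a+b)/2$.

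Since [1], sets of particles have been found one model at a time. They are known for $s=1$ with four different vacua [2], for $s=1/2$ with next-nearest-neighbor coupling [3], and for $s=3/2$ [4]. A common form of multiplicity expression was observed to hold in all these cases [2], and economy in the number of species was a stated aim [3,4]. We know of no general construction and no earlier lower bound on that number.

Our main result is that

$$D=q^R(q-1)\tag{1.2}$$

species suffice for every $u$, and that $D$ species are necessary unless $u$ lies in a countable union of hyperplanes. Table 1 compares this number with earlier ones.

**Table 1.** Numbers of species.

| chain | earlier work | this work |
|---|---|---|
| $s=1$, $R=1$, Néel vacuum | 6 [1] | 6 |
| $s=1$, $R=1$, uniform vacuum | 7 [2] | 6 |
| $s=1/2$, $R=2$, uniform vacuum | 5 [3] | 4 |
| $s=3/2$, $R=1$ | 17 [4] | 12 |
| $s=3/2$, $R=1$, zero field | 11 [4] | 6 |
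| any $s$, any $R$ | none | $2s(2s+1)^R$ |

Section 2 fixes the meaning of equivalence. Section 3 constructs the $D$ species, which we call defects, and gives their specifications for $\mathcal H_s$ at all $s$. Their multiplicity has a non-extensive prefactor containing a determinant. Section 4 constructs a second, generally larger set with the simple prefactor of [1–4]. Section 5 proves the lower bounds, and Section 6 lists what remains open.

## 2. Statistical interaction

A gas of $M$ species is specified by energies $\epsilon_m$, capacity constants $A_m$ and statistical interaction coefficients $g_{mm'}$ [5]. The states with particle content $\{N_m\}$ have energy $\sum_m\epsilon_mN_m$ above the vacuum. Their number is

$$W=F\prod_{m=1}^M\binom{d_m+N_m-1}{N_m},\qquad d_m=A_m-\sum_{m'}g_{mm'}(N_{m'}-\delta_{mm'}).\tag{2.1}$$

The prefactor $F$ depends on the boundary conditions [6] and does not affect the entropy per site.

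Let $\beta=1/k_BT$. Denote by $\bar A_m$, $\rho_m$ and $\Lambda$ the limits of $A_m/N$, $\langle N_m\rangle/N$ and $N^{-1}\ln Z$ as $N\to\infty$. With

$$x_m=\ln(1+w_m),\qquad y_m=\ln(1+1/w_m),\qquad w_m>0,$$

Wu's equations [7] read

$$\beta\epsilon_m=x_m-\sum_{m'}g_{m'm}\,y_{m'},\tag{2.2}$$

$$w_m\rho_m+\sum_{m'}g_{mm'}\rho_{m'}=\bar A_m,\tag{2.3}$$

$$\Lambda=\sum_m\bar A_m\,y_m.\tag{2.4}$$

We say that a gas *reproduces* a chain if (2.2)–(2.4) have a solution for every $\beta$ in some interval, with $\Lambda$ that of the chain for some choice of the zero of energy. The real constants $\epsilon_m,\bar A_m,g_{mm'}$ may have any sign and may depend on $u$ in any way, but they may not depend on $\beta$.

The lower bounds assume only this weak form of equivalence. The two constructions also match the microstates.

## 3. Defects

We represent (1.1) on the de Bruijn graph. Its $Q=q^R$ vertices are the words of $R$ site variables. Each word $e$ of $R+1$ site variables is a directed edge, or *bond*, from its first $R$ letters to its last $R$ letters, and it has energy $u_e$. States of the ring are closed walks of length $N$ with a marked starting point.

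A *circulation* is a real function $f$ on the bonds whose inflow equals its outflow at every vertex. We write $\langle f,u\rangle=\sum_ef_eu_e$ and call $|f|=\sum_ef_e$ the length of $f$. In formulas, a walk stands for its vector of bond counts.

### 3.1. Combinatorics of defects

Let $C$ be a simple cycle with the smallest energy per bond, $u_0$. It represents a ground state of period $p=|C|$. Fix a vertex $o$ on $C$, and let $\phi(v)$ be the minimum of $\sum(u_e-u_0)$ over walks from $v$ to $o$. The minimum exists because no cycle contributes negatively, and $\phi(o)=0$. As usual in shortest-path theory [8], we introduce reduced energies

$$\tilde u_e=u_e-u_0+\phi(v')-\phi(v)\ge0\qquad(e:v\to v').\tag{3.1}$$

Their sum over a closed walk is $\mathcal H-Nu_0$. They vanish on $C$ and along every minimizing walk to $o$.

We select one outgoing *vacuum bond* $\pi(v)$ at each vertex $v$. On $C$ it is the bond of $C$. Elsewhere it is the first bond of a walk to $C$ that has $\tilde u=0$ throughout and has as few bonds as possible. The vacuum bonds then form the cycle $C$ with trees feeding into it.

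Each of the remaining $q^{R+1}-q^R=D$ bonds is a species $m$ of *defect*. Its motif has $R+1$ sites and its energy is

$$\epsilon_m=\tilde u_m\ge0.\tag{3.2}$$

Every state therefore has energy $Nu_0+\sum_m\epsilon_mN_m$.

Let $\Gamma_v$ be the shortest path of vacuum bonds from $v$ to $o$. For a defect $m:v\to v'$ define

$$f_m=m+\Gamma_{v'}-\Gamma_v-\frac{1+|\Gamma_{v'}|-|\Gamma_v|}{p}\,C.\tag{3.3}$$

This is a circulation of length zero that contains no defect other than $m$. Every circulation $n$ satisfies

$$n=\frac{|n|}{p}\,C+\sum_mn_mf_m.\tag{3.4}$$

Indeed, the difference of the two sides is a circulation on the vacuum bonds, hence a multiple of $C$, and its length is zero. In particular, the $f_m$ are a basis of the circulations of length zero.

Let $-\gamma_{vm}$ be the component of $f_m$ on $\pi(v)$. Put $c_v=1/p$ on $C$ and $c_v=0$ elsewhere. By (3.4) the particle content fixes the number of vacuum bonds leaving $v$:

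$$b_v=c_vN-\sum_m\gamma_{vm}N_m.\tag{3.5}$$

It thus fixes all bond counts $n_e$ and the number $n_v$ of visits to each vertex.

Let $v(m)$ be the vertex at which $m$ starts. Order the defects that start at the same vertex in any way, and write $m'\prec m$ for this order. A square bracket around a statement denotes 1 if the statement is true and 0 otherwise.

*For every $N$ and every particle content for which all $b_v$ are non-negative integers, the number of states is (2.1) with*

$$g_{mm'}=\gamma_{v(m)m'}-[m'\prec m],\qquad A_m=c_{v(m)}N+1-g_{mm},\qquad F=\frac{N\,t(n)}{\prod_{v:\,n_v>0}n_v}.\tag{3.6}$$

*No other particle content occurs.*

Here $t(n)$ is any principal cofactor of the matrix $n_v\delta_{vv'}-n_{v\to v'}$ on the visited vertices, with $t=1$ if only one vertex is visited. It counts spanning trees directed toward a fixed visited vertex, and it vanishes if the bonds used are disconnected.

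For the proof, replace each bond by $n_e$ labeled copies. By the BEST theorem [9] the resulting graph has $t(n)\prod_v(n_v-1)!$ Eulerian circuits, the product running over the visited vertices. Marking a starting point and removing the labels gives

$$W=F\prod_v\frac{n_v!}{b_v!\prod_{m:\,v(m)=v}N_m!},$$

which is the periodic form of Whittle's formula [10]. The multinomial coefficient at $v$ is the product of the binomials in (2.1) with

$$d_m=1+b_v+\sum_{m'\prec m}N_{m'}.$$

Substituting (3.5) gives (3.6).

The prefactor is non-extensive. Rooting the trees at a most visited vertex $v_*$ gives $t\le\prod_{v\ne v_*}n_v$, with the product again over visited vertices. Hence $N^{1-Q}\le F\le Q$ whenever $W\neq0$.

### 3.2. Statistical mechanics of defects

Let $\lambda$ be the largest eigenvalue of the transfer matrix with bond weights $e^{-\beta\tilde u_e}$, and let $\psi>0$ be its right eigenvector. Then $\Lambda=\ln\lambda$. The equilibrium state of the infinite chain is the stationary Markov chain with transition probabilities

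$$P_e=\frac{e^{-\beta\tilde u_e}\,\psi_{v'}}{\lambda\,\psi_v}\qquad(e:v\to v').\tag{3.7}$$

Denote its bond densities by $\nu_e$.

*For the defects, (2.2) and (2.3) have exactly one solution with all $w_m>0$, namely*

$$w_m=\frac{P_{\pi(v(m))}+\sum_{m'\prec m}P_{m'}}{P_m},\qquad\rho_m=\nu_m,\tag{3.8}$$

*and (2.4) gives $\ln\lambda$.*

To see this, let $P$ at first be an arbitrary set of positive transition probabilities. The first formula of (3.8) is a bijection between such sets and positive vectors $w$. Its inverse follows from the telescoping sums

$$-\ln P_m=x_m+\sum_{m'\succ m}y_{m'},\qquad-\ln P_{\pi(v)}=\sum_{m:\,v(m)=v}y_m.\tag{3.9}$$

With (3.6) and (3.9), equation (2.2) becomes

$$\langle f_m,\ \beta\tilde u+\ln P\rangle=0\quad\text{for all }m.$$

A function on the bonds is orthogonal to all circulations of length zero exactly when it is a constant plus a gradient. So (2.2) says that $P$ has the form (3.7) with some $\lambda>0$ and $\psi>0$. Normalization of $P$ makes $\psi$ an eigenvector, and the Perron–Frobenius theorem gives existence and uniqueness. Moreover,

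$$\sum_m\bar A_my_m=-\frac1p\sum_{e\in C}\ln P_e=\ln\lambda .$$

For the densities, form the circulation $n=C/p+\sum_m\rho_mf_m$, which has length one. Equation (2.3) reads $w_mn_m=n_{\pi(v(m))}+\sum_{m'\prec m}n_{m'}$. This says that the flow out of each vertex divides in the proportions $P_e$. The only circulation of length one with this property is $\nu$.

### 3.3. Defects in the spin-$s$ Ising chain

For $\mathcal H_s$ the vertices are the spin values $a=-s,\dots,s$ and the bonds are the pairs $ab$. We order the defects at $a$ by increasing $b$. There are $2s(2s+1)$ species.

For $J>0$ and $|h|<2sJ$ the vacuum is the Néel state. Put $\zeta_a=1$ if $Ja+h/2\ge0$ and $\zeta_a=-1$ otherwise. The vacuum bond from $a$ leads to $-\zeta_as$, and

$$\epsilon_{ab}=b\left(Ja+\tfrac h2\right)+s\left|Ja+\tfrac h2\right|+\phi(b),\qquad\phi(b)=Js^2+\tfrac{hb}2-s\left|Jb+\tfrac h2\right|.\tag{3.10}$$

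These energies are non-negative because $\phi$ is concave and vanishes at $b=\pm s$. Equations (3.3) and (3.6) give

$$\bar A_{ab}=\tfrac12\delta_{|a|,s},\qquad g_{ab,a'b'}=\delta_{aa'}[b'\ge b]-\delta_{ab'}+\delta_{|a|,s}\,\frac{2+\zeta_a(\zeta_{b'}-\zeta_{a'})}{4}.\tag{3.11}$$

At $s=1/2$ these are the solitons of [1], with $g=1/2$ and $\epsilon_\pm=(J\pm h)/2$.

For $J<0$ and $h\le0$ every vacuum bond leads to $s$, and

$$\epsilon_{ab}=(s-b)\big(|J|(s+a)+|h|\big),\qquad\bar A_{ab}=\delta_{as},\qquad g_{ab,a'b'}=\delta_{aa'}[b'\ge b]-\delta_{ab'}+\delta_{as}.\tag{3.12}$$

The construction applies to any strongly connected graph, with multiple bonds allowed. The number of species is the number of bonds minus the number of vertices. At $h=0$ the vector $\psi$ is even under spin reversal, so the vertices $a$ and $-a$ can be identified without changing $\lambda$. For $s=3/2$ this leaves two vertices and eight bonds, hence the six species listed in Table 1.

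## 4. Nested particles

We now construct particles for which the prefactor has the form found in [1–4]. The tool is the vertex-elimination recursion of McNaughton and Yamada [11] and Floyd [12].

### 4.1. Combinatorics of nested particles

Number the vertices of the de Bruijn graph $1,\dots,Q$ with $o=1$. For $i,j\le k$, let $\mathcal S^k_{ij}$ be the set of walks of positive length from $i$ to $j$ whose interior vertices all exceed $k$. For $i,j<k$, a walk in $\mathcal S^{k-1}_{ij}$ either avoids $k$ or can be cut at its visits to $k$:

$$\mathcal S^{k-1}_{ij}=\mathcal S^k_{ij}\ \sqcup\ \mathcal S^k_{ik}\,(\mathcal S^k_{kk})^*\,\mathcal S^k_{kj}.\tag{4.1}$$

The star denotes any number of factors, including none. We call the two terms the *direct* branch and the *detour*.

Let $E^k_{ij}\ge0$ be the lowest reduced energy in $\mathcal S^k_{ij}$. Of the nonempty branches, one with the lowest minimum energy is declared the *default*. Cutting $C$ at its vertices below $k$ produces at most one piece from $i$ to $j$, and that piece has zero energy. If there is such a piece, we take its branch as the default.

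There are two kinds of species:

- A *switch* $(ikj)$ exists when both branches of (4.1) are nonempty. One particle is one use of the branch that is not the default. Its energy is $|E^k_{ik}+E^k_{kj}-E^k_{ij}|$.
- A *tag* $(k)$, a term taken from [2], exists when $k\ge2$ and $\mathcal S^k_{kk}$ is nonempty. One particle is one factor from $\mathcal S^k_{kk}$. Its energy is $E^k_{kk}$.

Particle numbers of species that do not exist are set to zero.

Cut a closed walk that visits $o$ at all its vertices $\le k$, and let $n^k_{ij}$ be the number of pieces from $i$ to $j$. Then $K=n^1_{11}$ is the number of visits to $o$. The number $X^k_{ij}$ of detours is $N_{ikj}$ if the default is direct and $n^{k-1}_{ij}-N_{ikj}$ otherwise. For $i,j<k$,

$$n^k_{ij}=n^{k-1}_{ij}-X^k_{ij},\qquad n^k_{ik}=\sum_{j<k}X^k_{ij},\qquad n^k_{kj}=\sum_{i<k}X^k_{ij},\qquad n^k_{kk}=N_k.\tag{4.2}$$

All these numbers are therefore linear forms in $K$ and the $N_m$ with integer coefficients. At $k=Q$ they are the bond counts. The walk without particles is $C$ repeated $K$ times, so

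$$N=pK+\sum_m\alpha_mN_m,\tag{4.3}$$

which defines the integers $\alpha_m$.

In the step from $k-1$ to $k$, the sum $\sum_{ij}n^k_{ij}E^k_{ij}$ increases by the energies of the particles introduced in that step. It starts at $KE^1_{11}=0$ and ends at $\mathcal H-Nu_0$. Hence the particles have no interaction energy.

*The number of ring states that visit $o$ and have a given particle content is (2.1) with*

$$F=\frac{pN}{N-\sum_m\alpha_mN_m},\qquad d_{ikj}=n^{k-1}_{ij}-N_{ikj}+1,\qquad d_k=\sum_{i,j<k}X^k_{ij}.\tag{4.4}$$

*Here $K$ must be a positive integer and $0\le N_{ikj}\le n^{k-1}_{ij}$; otherwise there is no such state.* We use the convention $\binom{-1}{0}=1$. Eliminating $K$ through (4.3) puts each $d_m$ in the form required by (2.1).

For the proof, build a walk that starts at $o$ by inserting the vertices $k=2,\dots,Q$ in turn. At step $k$, choose which $N_{ikj}$ of the $n^{k-1}_{ij}$ pieces leave the default. Then distribute the $N_k$ tags among the $d_k$ detours. These choices are counted by the binomials, and by (4.1) each walk arises once. A ring state with one marked visit to $o$ is the same as such a walk together with the position of its start. This gives the factor $N/K=F$.

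States that avoid $o$ are closed walks on a proper subgraph. They can be counted by repeating the construction on its strongly connected components. Their relative weight is exponentially small in $N$, because deleting a vertex strictly lowers the largest eigenvalue.

For $R=1$ the number of species is

$$\sum_{k=2}^q\big((k-1)^2+1\big)=2,\ 7,\ 17,\ 34,\ \dots\qquad\left(s=\tfrac12,\ 1,\ \tfrac32,\ 2,\ \dots\right).$$

For $s=1/2$, $R=2$ and the vertex order ↑↑, ↑↓, ↓↑, ↓↓, the only species are the switches $(121)$, $(243)$ and the tags $(2)$, $(4)$. The reduction from five species to four in Table 1 is thus also achieved with the prefactor used in [3].

### 4.2. Statistical mechanics of nested particles

Let $Z^k_{ij}$ be the total probability of $\mathcal S^k_{ij}$ under (3.7). The Markov chain is finite and irreducible, so $Z^1_{11}=1$ and $Z^k_{kk}<1$ for $k\ge2$. From (4.1),

$$Z^{k-1}_{ij}=Z^k_{ij}+\frac{Z^k_{ik}Z^k_{kj}}{1-Z^k_{kk}}.\tag{4.5}$$

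For a switch, let $w_{ikj}$ be the default term of (4.5) divided by the other term. For a tag, let $w_k=1/Z^k_{kk}-1$.

These values solve Wu's equations. Put $\bar d_m=\bar A_mN-\sum_{m'}g_{mm'}N_{m'}$, which is $d_m-1$ for a switch and $d_m$ for a tag. By (4.2) and (4.5), the species introduced at step $k$ satisfy

$$-\sum_m(N_mx_m+\bar d_my_m)=\sum_{i,j\le k}n^k_{ij}\ln Z^k_{ij}-\sum_{i,j<k}n^{k-1}_{ij}\ln Z^{k-1}_{ij},$$

where terms belonging to empty sets are omitted. Summing over $k$ and using that $n^Q$ is a circulation gives

$$\sum_m(N_mx_m+\bar d_my_m)=-\langle n^Q,\ln P\rangle=N\ln\lambda+\beta\sum_m\epsilon_mN_m.\tag{4.6}$$

This is an identity between linear forms in $N$ and the $N_m$. The coefficients of $N_m$ give (2.2), and the coefficient of $N$ gives (2.4).

By the Markov property, each piece leaves the default with probability $1/(1+w_{ikj})$, and each detour through $k$ carries $1/w_k$ tags on average. The averages over one excursion from $o$ therefore obey $\langle\bar d_m\rangle=w_m\langle N_m\rangle$. Division by the mean excursion length gives (2.3).

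## 5. Number of species

Define the *rank* $r$ of a chain as the dimension of the space spanned over $\mathbb Q$ by the defect energies. Since $\epsilon_m=\langle f_m,u\rangle$, this space consists of the numbers $\langle f,u\rangle$ with $f$ a rational circulation of length zero. It does not depend on the choices made in Section 3.

We have $r=D$ unless $u$ lies on one of the countably many hyperplanes $\langle f,u\rangle=0$ given by such circulations $f\ne0$.

### 5.1. General chains

*Every gas that reproduces a chain of rank $r$ has at least $r$ species.* Together with Section 3, this shows that the minimum is exactly $D$ for all $u$ off those hyperplanes.

Counting parameters does not prove this, since $M$ species come with $M^2+2M$ adjustable constants. We show instead that the Boltzmann factors of the chain must be algebraic functions of the $w_m$. The bound then follows by comparing transcendence degrees, a device familiar from algebraic complexity theory [13].

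**Analytic setting.** The solutions $(\beta,w,\rho)$ of (2.2)–(2.4) form a real-analytic set, which is a countable union of connected analytic manifolds. Their values of $\beta$ fill an interval, so $\beta$ is non-constant on one of these manifolds. We may therefore take $w_m$ and $\rho_m$ to be analytic functions of $\beta$ near some $\beta_0$.

Let $\mathcal O$ be the ring of holomorphic germs at $\beta_0$ and $\mathcal K$ its field of fractions. Let $\Omega$ be the space of Kähler differentials of $\mathcal K$ over $\mathbb C$. It is generated over $\mathcal K$ by symbols $\mathrm df$, subject only to $\mathbb C$-linearity and the product rule. Thus $\mathrm d$ respects algebraic relations between functions, but not the relation between $y$ and $e^y$. For $y\in\mathcal O$ put

$$\omega(y)=e^{-y}\,\mathrm d(e^y)-\mathrm dy.$$

The map $\omega$ is $\mathbb Q$-linear and vanishes on constants. The $\mathcal K$-linear map $\mathrm df\mapsto f'(\beta)$ sends every $\omega(y)$ to zero.

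We use a lemma of Ax [14], recalled in Appendix A: *germs that are linearly independent over $\mathbb Q$ modulo constants have images under $\omega$ that are linearly independent over $\mathcal K$.* Equivalently, the map $f\otimes y\mapsto f\omega(y)$ from $\mathcal K\otimes_{\mathbb Q}(\mathcal O/\mathbb C)$ to $\Omega$ is injective.

**An identity between gas and chain.** Put $\bar\rho_m=w_m\rho_m$. Applying $\mathrm d$ to (2.2) and (2.4) and using (2.3), we find

$$\sum_m(\rho_m\,\mathrm dx_m+\bar\rho_m\,\mathrm dy_m)=\mathrm d\Lambda+\Big(\sum_m\rho_m\epsilon_m\Big)\mathrm d\beta .$$

The algebraic identity

$$\frac{\mathrm d(1+w)}{1+w}+w\,\frac{\mathrm d(1+1/w)}{1+1/w}=0$$

then gives

$$\sum_m\big(\rho_m\omega(x_m)+\bar\rho_m\omega(y_m)\big)\equiv-\mathrm d\Lambda\pmod{\mathcal K\,\mathrm d\beta}.\tag{5.1}$$

A shift of the zero of energy does not affect (5.1), so we take $\Lambda=\ln\lambda$.

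On the side of the chain, write $\tilde u_e=\sum_{j=1}^rk_{ej}\eta_j$. Here the $\eta_j$ are rationally independent and $(k_{ej})$ is an integer matrix of rank $r$. The functions $z_j=e^{-\beta\eta_j}$ are algebraically independent over $\mathbb C$, because distinct monomials in them are distinct exponentials.

The eigenvalue $\lambda$ is a simple root of the characteristic polynomial. It is therefore an algebraic function of $z$, analytic on the positive orthant, and in $\Omega$

$$\frac{\mathrm d\lambda}{\lambda}=\sum_j\xi_j\frac{\mathrm dz_j}{z_j},\qquad\xi_j=\frac{\partial\ln\lambda}{\partial\ln z_j}=\sum_ek_{ej}\nu_e .$$

It follows that

$$\omega(\Lambda)+\sum_j\xi_j\,\omega(\beta\eta_j)\equiv-\mathrm d\Lambda\pmod{\mathcal K\,\mathrm d\beta}.\tag{5.2}$$

The left sides of (5.1) and (5.2) differ by a multiple of $\mathrm d\beta$. The map $\mathrm df\mapsto f'$ shows that this multiple is zero. By Ax's lemma,

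$$1\otimes\Lambda+\sum_{j=1}^r\xi_j\otimes\beta\eta_j=\sum_{m=1}^M\big(\rho_m\otimes x_m+\bar\rho_m\otimes y_m\big).\tag{5.3}$$

With ordinary products in place of tensor products, (5.3) would say that the chain and the gas have equal entropies. The tensor form of the entropy is Cathelineau's infinitesimal Dehn invariant [15].

**Independence of the densities.** The functions $1,\xi_1,\dots,\xi_r$ of $\beta$ are linearly independent over $\mathbb Q$. To prove this, suppose that $G=l_0+\sum_jl_j\xi_j$, with rational $l_j$, vanishes near $\beta_0$.

As a function of $z$, $G$ is algebraic and analytic on the orthant. If it were not identically zero there, it would satisfy a polynomial equation whose constant term is a nonzero polynomial in $z$. That polynomial would vanish on the curve $z(\beta)$, contrary to the algebraic independence of the $z_j$. Hence $G$ vanishes on the whole orthant.

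Consequently $\ln\lambda$ is an affine function of $\tau$ along $z_j=e^{\tau l_j}$. There the bond weights are $e^{\tau\kappa_e}$ with $\kappa_e=\sum_jk_{ej}l_j$. As $\tau\to+\infty$ and $\tau\to-\infty$, the ratio $\tau^{-1}\ln\lambda$ tends to the largest and the smallest cycle average of $\kappa$, respectively. All cycle averages are therefore equal, and they are zero because $\kappa$ vanishes on $C$.

The directed cycles of a strongly connected graph span its circulations. Since $\kappa$ vanishes on all vacuum bonds, we get $\kappa_m=\langle f_m,\kappa\rangle=0$ for every defect. The matrix $(k_{ej})$ has rank $r$, so all $l_j$ vanish.

**The bound.** Choose a $\mathbb Q$-linear map $\mathcal K\to\mathbb Q$ that sends $\xi_j$ to 1 and sends 1 and the other $\xi_i$ to 0. Apply it to the first factor in (5.3). The result expresses $\beta\eta_j$ as a constant plus a rational combination of the $x_m$ and $y_m$.

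A positive power of each $z_j$ therefore lies in the field $\mathbb C(w_1,\dots,w_M)$. This field has transcendence degree at most $M$ and contains $r$ algebraically independent elements. Hence $M\ge r$.

### 5.2. Reflection-symmetric chains

Now let $R=1$ and $u(a,b)=u(b,a)$, with site values labeled $1,\dots,q$. Every symmetric function on the bonds is a circulation. The rank is thus the rational dimension of the differences of bond energies, and for almost all symmetric $u$ it is $r=q(q+1)/2-1$. In this case the bound can be sharpened.

*For $q\ge3$, a gas that reproduces a symmetric chain of rank $q(q+1)/2-1$ has at least $q(q+1)/2$ species.*

For $q=3$ this number equals $D=6$. The six soliton pairs of [1], whose energies can be adjusted to any symmetric $u$, are therefore a minimal set for almost all symmetric spin-1 chains.

Suppose to the contrary that $M=r$. Then the $w_m$ are algebraically independent, so the $2M$ functions $x_m,y_m$ are linearly independent over $\mathbb Q$ modulo constants. No $\rho_m$ vanishes identically, since (5.3) would then give $M-1\ge r$.

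Let $\mu_e$ be the densities of the $r+1$ *unordered* bonds $e=\{a,b\}$. The site densities are $n_a=\mu_{aa}+\frac12\sum_{b\ne a}\mu_{ab}$. Since $\nu$ is a circulation of length one, the left side of (5.3) equals

$$\sum_e\mu_e\otimes\theta_e,\qquad\theta_e=\Lambda+\beta(u_e-u_0).$$

The $r+1$ independent functions $1,\xi_j$ are rational combinations of the $\mu_e$, so the $\mu_e$ are independent over $\mathbb Q$ as well.

Applying linear functionals to the second factor in (5.3) shows that $\rho_m$ and $\bar\rho_m$ are rational linear forms in $\mu$. Applying them to the first factor then gives

$$\theta_e=\sum_m\left(\frac{\partial\rho_m}{\partial\mu_e}\ln\frac{\rho_m+\bar\rho_m}{\rho_m}+\frac{\partial\bar\rho_m}{\partial\mu_e}\ln\frac{\rho_m+\bar\rho_m}{\bar\rho_m}\right)+\text{const}.\tag{5.4}$$

On the other hand, the symmetric transfer matrix has the normalized eigenvector $\sqrt{n_a}$. Thus $\nu_{ab}=\sqrt{n_an_b}\,e^{-\theta_{ab}}$, and

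$$\theta_{ab}=\tfrac12\ln(n_an_b)-\ln\mu_{ab}+\text{const}.\tag{5.5}$$

Equate (5.4) and (5.5), clear the denominators of the rational coefficients, and exponentiate. The result is an equation between rational functions of the $r$ ratios of the $\mu_e$. These ratios are algebraically independent, because the $r$ functions $w_m=\bar\rho_m/\rho_m$ are rational in them. The equation therefore holds identically in $\mu$.

Take its logarithmic derivative in an arbitrary direction $\dot\mu$, multiply by $\dot\mu_e$, and sum over $e$. This yields an identity of quadratic forms:

$$\sum_e\frac{\dot\mu_e^2}{\mu_e}-\sum_a\frac{\dot n_a^2}{n_a}=\sum_{m=1}^r\frac{(\bar\rho_m\dot\rho_m-\rho_m\dot{\bar\rho}_m)^2}{\rho_m\bar\rho_m(\rho_m+\bar\rho_m)}.\tag{5.6}$$

We compare determinants on the $r$-dimensional subspace $\dot\mu_{11}=0$. The right side is a weighted sum of exactly $r$ squares. Its determinant is the square of a polynomial divided by a product of linear forms.

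For the left side, put $B_{ae}=\partial n_a/\partial\mu_e$ for $e\ne11$. Its determinant is

$$\frac{\det\big(\operatorname{diag}n-B\,(\operatorname{diag}\mu)\,B^{T}\big)}{\prod_an_a\prod_{e\ne11}\mu_e}.$$

The matrix in the numerator is one quarter of the Laplacian of the complete graph with weights $\mu_{ab}$, with $\mu_{11}$ added to its first diagonal entry. By the matrix-tree theorem its determinant is $4^{1-q}\mu_{11}\,\mathcal T(\mu)$, where $\mathcal T$ is the spanning-tree polynomial of that graph.

By unique factorization, every nonlinear irreducible factor of $\mathcal T$ must have even multiplicity. But $\mathcal T$ has degree at most one in each variable, so it has no repeated factor. It must then be a product of linear forms.

Now set $\mu_{1a}=1$ for $a\ge4$, and set all other weights outside the triangle $123$ to zero. Then $\mathcal T$ becomes

$$\mu_{12}\mu_{13}+\mu_{12}\mu_{23}+\mu_{13}\mu_{23}.$$

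This quadratic form has rank three and does not factor. The contradiction proves $M\ge r+1$.

## 6. Conclusion

All classical chains and ladders with finitely many states per site and finite-range interactions are ideal gases of statistically interacting particles. The defects give such a description with $q^R(q-1)$ species, and for almost all couplings no description has fewer. The nested particles show that the multiplicity expression observed in [1–4] holds for every chain.

Three questions remain open.

(i) For special couplings the rank can be much smaller than $D$. The two-parameter model $\mathcal H_s$ has $r\le2$, so we do not claim that its $2s(2s+1)$ defects are minimal for $s\ge1$.

(ii) For generic symmetric nearest-neighbor chains with $q\ge4$, we have located the minimum only between $q(q+1)/2$ and $q(q-1)$.

(iii) We do not know in general how many species are needed if the simple prefactor (4.4) is required.

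## Appendix A. The lemma of Ax

The argument is that of [14], in the form given by Rosenlicht [16]. It rests on two facts proved there.

(a) There is an additive map $L:\Omega\to\Omega$ with $L(f\,\mathrm dg)=f'\,\mathrm dg+f\,\mathrm d(g')$.

(b) Let $c_j\in\mathbb C$ be linearly independent over $\mathbb Q$, and let $U_j\in\mathcal K^\times$ and $V\in\mathcal K$. If $\sum_jc_j\,\mathrm dU_j/U_j=\mathrm dV$, then all $U_j$ are constant.

Let $Y_1,\dots,Y_n\in\mathcal O$ be independent over $\mathbb Q$ modulo constants. Suppose that $\sum_if_i\,\omega(Y_i)=0$ is a nontrivial relation with as few terms as possible, scaled so that one coefficient is 1. From (a) we have $L\omega(Y_i)=0$. Applying $L$ gives the shorter relation $\sum_if_i'\,\omega(Y_i)=0$, so all $f_i$ are constant.

Write $f_i=\sum_jl_{ij}c_j$ with integers $l_{ij}$ and rationally independent $c_j$. By (b), each $U_j=\exp\sum_il_{ij}Y_i$ is constant. Then all $l_{ij}$ vanish, which is a contradiction.

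## Appendix B. The six soliton pairs

The multiplicity expression for $s=1$ in [1] was inferred from tabulated data. One elimination step of Section 4.1 proves it.

Let $X_1,\dots,X_6$ count the motifs ↑↑, ↓↓, ∘∘, ↑∘↑, ↓∘↓ and {↑∘↓, ↓∘↑}, as in [1], where the last three may enclose several sites ∘. Deleting all sites ∘ leaves a spin-1/2 ring. It has $X_1+X_4$ bonds ↑↑, $X_2+X_5$ bonds ↓↓, and $2b$ antiparallel bonds, where

$$2b=N-X_1-X_2-X_3-2X_4-2X_5-X_6 .$$

For $b>0$, count the reduced configurations, choose the bonds that receive sites ∘, and distribute the $X_3$ tags. This gives

$$W=\frac Nb\binom{2b}{X_6}\binom{X_3+X_4+X_5+X_6-1}{X_3}\prod_{i=1,2}\frac{(b+X_i+X_{i+3}-1)!}{(b-1)!\,X_i!\,X_{i+3}!}.$$

For $X_6<2b$ this is (2.1) with $F=2N/(2b-X_6)$ and

$$d_1=b+X_4,\quad d_2=b+X_5,\quad d_3=X_4+X_5+X_6,\quad d_4=d_5=b,\quad d_6=2b-X_6,$$

which are the specifications tabulated in [1].
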